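# Entanglement-Assisted Rate Regions for Deterministic Broadcast Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Gray–Wyner network has one source node that describes correlated data to $m$ destinations over one common link and $m$ private links. Whether entanglement shared among the nodes enlarges the rate region of this network was posed as an open problem in 2012. It is shown that it does not, for any source distribution and any number of destinations. The proof rests on a replacement theorem: quantum side information held by separate destinations can be replaced by one classical random variable that costs no more rate and is at least as useful to every destination. Four classes of networks are treated. For *Gray–Wyner networks*, including those whose destinations have side information known to the source, and for *index coding*, the assisted and unassisted rates coincide. For the *deterministic relay broadcast channel* with common and private messages, the assisted capacity region is the unassisted region of Liang and Kramer. For the *semideterministic broadcast channel* with private messages, the assisted capacity region is expressed with one quantum auxiliary system, which cannot always be made classical.

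## 1 Introduction

Deterministic broadcast networks are networks in which one source node serves several destinations and can compute everything that each of them observes. Three such models have been studied at length. In the Gray–Wyner network [1], the source describes correlated data over a common link and private links. In index coding [2], there is only a common link, and each destination already knows some of the messages. In the deterministic relay broadcast channel (RBC) [3], one destination also relays for the other. We ask whether these networks perform better when all nodes share an entangled state in advance.

Entanglement does not increase the capacity of a classical point-to-point channel [4]. It can help on multiple access channels [5] and on channels with causal state information [6]. For broadcast channels, it is useless when only the receivers share it [7]. Even non-signaling correlations are useless on deterministic broadcast channels with private messages [8], although they achieve Sato's region in general [9]. For relay channels, the cut-set bound survives entanglement between the source and the relay [10]. The negative results in which the source is entangled all concern cases where a cut-set bound is tight. For the three models above, cut-set bounds are not tight in general.

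The question for the Gray–Wyner network was posed by Beigi and Gohari [11]. They report an unpublished characterization of the assisted region, due to Winter, that has one quantum auxiliary system per destination. No bound on the dimensions of these systems was known, so the region could not be compared with the classical one. Their numerical search found no gain. However, they also proved that conditioning on a quantum system is strictly richer than conditioning on a random variable. To our knowledge, the question has remained open.

In this paper, we show that there is no gain. Our channel coding results (Sections 6 and 7) draw on the treatment of deterministic and semideterministic channels by Liang and Kramer [3]. In their codes, a source that can compute a destination's observation searches for a codeword that produces a suitable observation. In their converse, the destinations' knowledge is collected in auxiliary variables by the chain rule. We let these auxiliary variables contain the destinations' quantum memories. For the Gray–Wyner network and the other deterministic models, we use the source's knowledge of the observations to remove such memories.

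The removal is the new step. Since the source knows the correct outcome of every decoding measurement, successful decoding hardly disturbs the memories, and one entangled state can serve arbitrarily many blocks. Replacing this state by a product state reduces the success probability by a factor that does not depend on the number of blocks. The resulting decoders are classical. Reusing a quantum witness and then replacing it by the maximally mixed state is a device from complexity theory [12, 13]. We combine it with Ahlswede's covering by permutations [14].

We study four classes of networks. The first two are *Gray–Wyner networks* and *index coding*, for which we turn every assisted code into an unassisted code with asymptotically the same rates. The third is the *deterministic RBC*, for which we establish the assisted capacity region with a common message. The fourth is the *semideterministic broadcast channel*. We establish its assisted capacity region for private messages, and use it to show that determinism cannot be dropped from the previous result.

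Section 2 defines the model, and Section 3 states the replacement theorem. Sections 4–7 treat the four classes in turn, and Section 8 concludes. The longer proofs are in the appendices.

## 2 Network Model

All alphabets are finite, and logarithms have base 2. Quantum systems have finite but arbitrary dimension, and $H$ and $I$ denote von Neumann entropy and mutual information. We use the following standard facts [15]. Conditioning does not increase entropy, and data processing holds. For a classical $V$ and any system $F$, we have $H(V|F)\ge0$. If $V$ can be estimated from $F$ with error probability $\epsilon$, then $H(V|F)\le 1+\epsilon\log|\mathcal V|$ (Fano's inequality).

The source observes independent copies $Z^n=(Z_1,\dots,Z_n)$ of a random variable $Z$ with distribution $P$. For $k=1,\dots,m$, let $V_k$ and $S_k$ be functions of $Z$. Destination $k$ knows $S_k^n$ and wants $V_k^n$.

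An entanglement-assisted strategy of length $n$ with rates $(R_0,\dots,R_m)$ has three parts:

- A state on systems $A,B_1,\dots,B_m$, independent of $Z^n$. The source holds $A$, and destination $k$ holds $B_k$.
- A measurement on $A$, chosen according to $Z^n$, with outcome $(M_0,\dots,M_m)$. The message $M_k$ takes at most $2^{nR_k}$ values.
- For each $k$, a measurement on $B_k$, chosen according to $(M_0,M_k,S_k^n)$, whose outcome is an estimate of $V_k^n$.

Let $P_e$ be the probability that some estimate is wrong. A rate tuple is *achievable* if there are strategies with $n\to\infty$ and $P_e\to0$. The closure of the set of achievable tuples is denoted by $\mathcal R_E$. The unassisted region $\mathcal R$ is defined in the same way with trivial systems $A,B_1,\dots,B_m$.

## 3 Replacing Quantum Side Information

Let $F=F_1\cdots F_m$ consist of $m$ separate quantum systems. We first show that local quantum tests can be converted into classical lists.

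**Lemma 1.** *Let $F$ have dimension $d$. For each $k$, let $L_k$ be a positive integer, and let $\Lambda_k(v,s)$ be operators on $F_k$ with*

$$0\le\Lambda_k(v,s)\le I,\qquad \sum_v\Lambda_k(v,s)\le L_kI\quad\text{for all } s. \tag{1}$$

*Define $K(Z)=\bigotimes_k\Lambda_k(V_k,S_k)$. Let $\Pi$ be any nonzero projector on $F$, and put*

$$\gamma=\frac{\mathsf E\operatorname{tr}[\Pi K(Z)\Pi K(Z)]}{\operatorname{tr}\Pi}. \tag{2}$$

*Then for every $N$ there are lists $\mathcal L_k(s^N)\subseteq\mathcal V_k^N$, each with at most $L_k^N$ entries, such that*

$$\Pr\{V_k^N\in\mathcal L_k(S_k^N)\text{ for all }k\}\ge\gamma^N/d. \tag{3}$$

*Proof.* See Appendix A. □

Note that $\Pi$ may project onto entangled states. The price for this in (3) is the factor $1/d$, which is paid once and not $N$ times.

**Theorem 1.** *Consider any state $\sum_zP(z)|z\rangle\langle z|\otimes\rho_z$ on $ZF_1\cdots F_m$. For every $\delta>0$ there are an integer $\ell$ and a function $T$ of $Z^\ell$ such that*

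$$\begin{aligned}H(T)&\le\ell\,[I(Z;F_1\cdots F_m)+\delta],\\ H(V_k^\ell|S_k^\ell,T)&\le\ell\,[H(V_k|S_k,F_k)+\delta],\qquad k=1,\dots,m.\end{aligned} \tag{4}$$

*Proof.* See Appendix B. □

Without the variables $S_k$, the theorem has an exact single-letter form.

**Corollary 1.** *For any state as in Theorem 1, there is a random variable $T$, jointly distributed with $Z$ and taking at most $|\mathcal Z|+m$ values, such that*

$$I(Z;T)\le I(Z;F_1\cdots F_m),\qquad H(V_k|T)\le H(V_k|F_k),\quad k=1,\dots,m. \tag{5}$$

*Proof.* Apply Theorem 1 with constant $S_k$. Let $Q$ be uniform on $\{1,\dots,\ell\}$ and independent of $Z^\ell$, and put $T'=(Q,T,Z^{Q-1})$. The chain rule gives

$$I(Z_Q;T')=\tfrac1\ell I(Z^\ell;T)\le\tfrac1\ell H(T),\qquad H(V_{kQ}|T')\le\tfrac1\ell H(V_k^\ell|T).$$

Thus $(Z_Q,T')$ satisfies (5) to within $\delta$. By the support lemma [16], we may reduce $T'$ to $|\mathcal Z|+m$ values while preserving $P$, $H(Z_Q|T')$ and all $H(V_{kQ}|T')$. The set of such distributions is compact, so we may let $\delta\to0$. □

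**Remark 1.** *Corollary 1 lifts entropic Brascamp–Lieb inequalities to separate quantum memories. Suppose $\lambda_k\ge0$ and $H(Z)\le\sum_k\lambda_kH(V_k)+b$ for every distribution of $Z$. Conditioning on $T$ and using (5), we obtain $H(Z|F_1\cdots F_m)\le\sum_k\lambda_kH(V_k|F_k)+b$.*

**Remark 2.** *The proof uses the fact that the destinations act on separate systems. We do not know whether (5) holds with $H(V_k|F)$ in place of $H(V_k|F_k)$. That stronger statement was proposed in [11] as a route to the Gray–Wyner problem, and we do not need it.*

## 4 Gray–Wyner Networks

We now show that entanglement does not help in the model of Section 2.

**Theorem 2.** *For every $m$, every $P$, and all functions $V_k$ and $S_k$, we have $\mathcal R_E=\mathcal R$.*

*Proof.* Clearly $\mathcal R\subseteq\mathcal R_E$. Consider an assisted strategy of length $n$ with error probability $P_e$, and write $B=B_1\cdots B_m$. After the source has measured, put $F_k=(M_0,B_k)$, where each $F_k$ has its own copy of $M_0$. A measurement on $A$ does not change the reduced state of $B$, so $B$ is independent of $Z^n$. Hence

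$$I(Z^n;F_1\cdots F_m)=I(Z^n;M_0|B)\le H(M_0)\le nR_0.$$

Fano's inequality gives

$$H(V_k^n|S_k^n,F_k)\le H(M_k)+H(V_k^n|M_k,S_k^n,F_k)\le nR_k+1+nP_e\log|\mathcal V_k|.$$

Apply Theorem 1 with $Z^n$ as a single letter and $\delta=1$, and consider many independent blocks of length $n\ell$. The source sends the values of $T$ over the common link with an ordinary lossless code. It sends $V_k^{n\ell}$ over private link $k$ with a lossless code conditioned on $(S_k^{n\ell},T)$, which both ends know. Therefore $\mathcal R$ contains the tuple with common rate $R_0+1/n$ and private rates $R_k+2/n+P_e\log|\mathcal V_k|$. We let $n\to\infty$ and $P_e\to0$, and use the fact that $\mathcal R$ is closed. □

The original network has $Z=(V_1,\dots,V_m)$ and no side information. Combining Theorem 2 with the classical characterization [1] (see [11] for general $m$) answers the question of [11].

**Corollary 2.** *The entanglement-assisted rate region of the Gray–Wyner network is*

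$$\mathcal R_E=\bigcup_{p(t|z)}\left\{\begin{array}{l}(R_0,\dots,R_m):\\ R_0\ge I(V_1,\dots,V_m;T),\\ R_k\ge H(V_k|T),\quad k=1,\dots,m\end{array}\right\}. \tag{6}$$

**Remark 3.** *Winter's region is given by $R_0\ge I(Z;F_1\cdots F_m)$ and $R_k\ge H(V_k|F_k)$. Corollary 1 shows that every $F_k$ can be taken to be a copy of one classical variable with $|\mathcal Z|+m$ values. In particular, the region is computable.*

## 5 Index Coding

In this section, $Z$ is a tuple of independent messages, each uniform on its own finite alphabet. The variables $V_k$ and $S_k$ are arbitrary subtuples, and there are no private links. Let $\beta_E$ and $\beta$ be the infima of the achievable rates $R_0$ with and without entanglement.

**Corollary 3.** *Every index coding instance has $\beta_E=\beta$.*

*Proof.* Clearly $\beta_E\le\beta$. If $R_0>\beta_E$, then $(R_0,0,\dots,0)\in\mathcal R$ by Theorem 2. Hence $(R_0+\delta,\delta,\dots,\delta)$ is achievable without entanglement for every $\delta>0$. Moving the private messages to the common link gives $\beta\le R_0+(m+1)\delta$. □

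**Remark 4.** *No formula for $\beta$ is known, and Shannon-type inequalities do not determine it [17]. Corollary 3 needs no formula, because its proof converts codes into codes. The same proof applies when the messages are correlated and when the destinations know and want arbitrary functions of them.*

**Remark 5.** *For zero-error transmission of one message over a compound channel, monogamy removes the benefit of entanglement once there are sufficiently many receivers [18]. Corollary 3 holds for every number of receivers.*

## 6 Deterministic Relay Broadcast Channels

We next turn to channel coding, and consider the model of [3, Sec. 5].

**Definition 1.** *A deterministic partially cooperative RBC has a source input $X$, a relay input $X_1$ chosen by destination 1, and outputs $Y_k=f_k(X,X_1)$ at destinations $k=1,2$. The messages $W_0,W_1,W_2$ are independent and uniform, with rates $R_0,R_1,R_2$. Destination $k$ must decode $(W_0,W_k)$.*

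With assistance, the nodes share a state on $AB_1B_2$ that is independent of the messages. The source obtains $X^n$ by a measurement on $A$ that depends on the messages. Before slot $i$, destination 1 obtains $X_{1i}$ by applying a quantum instrument to its memory, which holds $B_1$ and its past outputs. After slot $n$, both destinations measure their memories. The capacity region is defined with vanishing average error probability.

**Theorem 3.** *The entanglement-assisted capacity region of the deterministic partially cooperative RBC is*

$$\mathcal C_d=\bigcup_{p(t,x_1,x)}\left\{\begin{array}{l}(R_0,R_1,R_2)\ge0:\\ R_0\le\min\{I(T;Y_1|X_1),\,I(T,X_1;Y_2)\},\\ R_0+R_1\le H(Y_1|X_1),\\ R_0+R_2\le H(Y_2),\\ R_0+R_1+R_2\le I(T;Y_1|X_1)+H(Y_1,Y_2|T,X_1),\\ R_0+R_1+R_2\le I(T,X_1;Y_2)+H(Y_1,Y_2|T,X_1)\end{array}\right\}, \tag{7}$$

*where $T$ is classical.*

*Proof.* Liang and Kramer proved that $\mathcal C_d$ is the capacity region without assistance [3, Corollary 1], which gives achievability. The converse is in Appendix C. □

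**Remark 6.** *For constant $X_1$, Theorem 3 states that entanglement does not enlarge the capacity region of the deterministic broadcast channel with a common message [19]. The case $R_0=0$ follows from [8].*

**Example 1.** *Consider the Blackwell broadcast channel, whose three inputs give $(Y_1,Y_2)=(0,0)$, $(0,1)$ and $(1,1)$.*

The cut-set bounds allow the total rate $\log3$ together with $R_0=I(Y_1;Y_2)\approx0.25$. In (7), the total rate $\log 3$ requires a uniform $X$ and $I(T;Y_2|Y_1)=I(T;Y_1|Y_2)=0$. These conditions make $p(t|x)$ the same for all three inputs. Hence $R_0=0$ at this total rate, with or without entanglement.

## 7 Semideterministic Broadcast Channels

We now let one output be noisy, so that the source can no longer predict it. We disable the relay and set $R_0=0$.

**Definition 2.** *A broadcast channel is semideterministic if $Y_1=f_1(X)$, while $p(y_2|x)$ is arbitrary.*

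**Theorem 4.** *The entanglement-assisted capacity region of the semideterministic broadcast channel is the closure of*

$$\bigcup\left\{\begin{array}{l}(R_1,R_2)\ge0:\\ R_1\le H(Y_1),\\ R_2\le I(U;Y_2),\\ R_1+R_2\le H(Y_1|U)+I(U;Y_2)\end{array}\right\}, \tag{8}$$

*where the union is over all states $\sum_xp(x)|x\rangle\langle x|\otimes\rho_x$ on $XU$, with $U$ a quantum system of any finite dimension.*

*Proof.* We use the following result of Dupuis, Hayden and Li [20], with qubit rates doubled by superdense coding. For a quantum broadcast channel with outputs $Y_1,Y_2$ and any joint state of its input with systems $U_1,U_2$, the nonnegative rates satisfying

$$R_k\le I(U_k;Y_k),\qquad R_1+R_2\le I(U_1;Y_1)+I(U_2;Y_2)-I(U_1;U_2)$$

are achievable with entanglement assistance. We obtain (8) by letting $U_1$ be a copy of $f_1(X)$ and setting $U_2=U$. The converse is in Appendix D. □

**Remark 7.** *With classical $U$, the region (8) is the unassisted capacity region [21], [3, Theorem 8].*

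The next example shows that $U$ cannot always be classical. It uses the magic square [22], and is related to the separations in [5] and [11].

**Example 2.** *Consider the six lines (rows and columns) of a $3\times3$ array. An input consists of a line and three bits for its cells. The bits must have even parity, except in the last column, where they must have odd parity. The output $Y_1$ is the line. The output $Y_2=(J,D)$ consists of a uniformly chosen cell $J$ of the line and its bit $D$.*

There are nine traceless two-qubit observables $\sigma_j$ with eigenvalues $\pm1$ that commute along every line. Their product is $-I$ in the last column and $I$ in the other lines [22]. Let $X$ be uniform, and let $\rho_x$ be the joint eigenstate whose eigenvalues are specified by the bits of $x$. Given $Y_1$, the state of $U$ is $I/4$. Given $Y_2$, it is $(I+(-1)^D\sigma_J)/4$. Thus $H(Y_1|U)=\log6$ and $I(U;Y_2)=1$, so the sum rate $1+\log6$ is achievable.

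For classical $U$, we use $H(Y_2)\le\log18$ and $H(Y_1,J)=H(Y_1)+\log3$ to obtain

$$\begin{aligned}H(Y_1|U)+I(U;Y_2)&\le\log18+\max_{p(x)}[H(Y_1)-H(Y_2)]\\&=\log6+\max_{p(x)}[H(Y_1|J,D)-H(D|Y_1,J)].\end{aligned}$$

The last maximum is at most 1, since each cell lies on two lines. Suppose it equals 1. Then $H(D|Y_1,J)=0$, so each line in use carries a single assignment. Also $H(Y_1|J,D)=1$, so every line that crosses a line in use is itself in use and agrees with it at the crossing. This gives nine bits that satisfy all six parities. But the rows make their total parity even, while the columns make it odd. Hence the unassisted sum capacity is less than $1+\log6$.

## 8 Conclusions

We showed that quantum side information at separate destinations can be replaced by one classical random variable when the source knows what each destination observes and wants. As a result, entanglement does not improve the rates of Gray–Wyner networks, of index coding, or of the deterministic partially cooperative RBC. For the semideterministic broadcast channel with private messages, we found the assisted capacity region and saw that the replacement fails. Our argument does not cover lossy reconstruction, or general deterministic channels with three or more receivers and arbitrary message sets.

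## Appendix

## A Proof of Lemma 1

*Local weights:* Let $d_k$ be the dimension of $F_k$. Given $(v^N,s^N)$, write $\Lambda_t=\Lambda_k(v_t,s_t)$ and define

$$a_k(v^N,s^N)=\frac1{d_k}\operatorname{tr}[\Lambda_N\cdots\Lambda_1\Lambda_1\cdots\Lambda_N].$$

Then $0\le a_k\le1$. By (1) and $\Lambda_k^2\le\Lambda_k$, every $\sigma\ge0$ satisfies

$$\sum_v\operatorname{tr}[\Lambda_k(v,s)\,\sigma\,\Lambda_k(v,s)]\le L_k\operatorname{tr}\sigma.$$

Summing over $v_N,v_{N-1},\dots,v_1$ in this order gives

$$\sum_{v^N}a_k(v^N,s^N)\le L_k^N. \tag{9}$$

*Random lists:* We use systematic sampling. For each $k$ and $s^N$, place half-open intervals of lengths $a_k(v^N,s^N)$ end to end, starting at 0. By (9), they lie in $[0,L_k^N)$. Let $\theta_1,\dots,\theta_m$ be independent and uniform on $[0,1)$. Put $v^N$ in $\mathcal L_k(s^N)$ if its interval meets $\theta_k+\mathbb Z$.

Each list has at most $L_k^N$ entries, and it contains $v^N$ with probability $a_k(v^N,s^N)$. The lists of different destinations are independent. Hence some choice of the $\theta_k$ makes the left side of (3) at least

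$$\mathsf E\prod_k a_k(V_k^N,S_k^N)=\frac1d\,\mathsf E\operatorname{tr}[K(Z_N)\cdots K(Z_1)K(Z_1)\cdots K(Z_N)]=\frac1d\operatorname{tr}\Phi^N(I), \tag{10}$$

where $\Phi(\sigma)=\mathsf E[K(Z)\sigma K(Z)]$. The last step uses the independence of $Z_1,\dots,Z_N$.

*Lower bound:* Give the operators on $F$ the inner product $\operatorname{tr}[\sigma^\dagger\sigma']$. The map $\Phi$ is self-adjoint and positive semidefinite on this space, because

$$\operatorname{tr}[\sigma^\dagger\Phi(\sigma)]=\mathsf E\|K(Z)^{1/2}\sigma K(Z)^{1/2}\|_2^2\ge0.$$

We obtain

$$\operatorname{tr}\Phi^N(I)\overset{(a)}{\ge}\operatorname{tr}[\Pi\,\Phi^N(\Pi)]\overset{(b)}{\ge}(\operatorname{tr}\Pi)\left(\frac{\operatorname{tr}[\Pi\,\Phi(\Pi)]}{\operatorname{tr}\Pi}\right)^N\ge\gamma^N, \tag{11}$$

where $(a)$ holds because $\Pi\le I$ and $\Phi^N$ maps positive operators to positive operators. Step $(b)$ is Jensen's inequality for the spectral measure of $\Phi$ in the unit vector $\Pi/\sqrt{\operatorname{tr}\Pi}$. Combining (10) and (11) proves (3).

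## B Proof of Theorem 1

Write $c=I(Z;F)$, $h_k=H(V_k|S_k,F_k)$ and $\rho_{z^n}=\bigotimes_i\rho_{z_i}$. Fix $0<\eta\le1/2$. We use $N$ blocks of length $n$, so that $\ell=nN$.

*Local tests:* We use the following theorem of Devetak and Winter [23]. Given independent copies of a classical $V$ with quantum side information $G$, and any $R>H(V|G)$, there are maps $\varphi$ from $\mathcal V^n$ to $\lceil2^{nR}\rceil$ indices such that a measurement on $G^n$, chosen according to $\varphi(V^n)$, recovers $V^n$ with probability tending to 1.

Apply this to $V_k$ with $G=(S_k,F_k)$ and $L_k=\lceil2^{n(h_k+\eta)}\rceil$ indices. Since $S_k$ is classical, the decoder is a family of measurements $\{\Gamma_k(v^n|j,s^n)\}_{v^n}$ on $F_k^n$. Define

$$\Lambda_k(v^n,s^n)=\Gamma_k(v^n|\varphi_k(v^n),s^n).$$

These operators satisfy (1), since their sum over $v^n$ is at most $\sum_j\sum_{v^n}\Gamma_k(v^n|j,s^n)=L_kI$. Define $K=K(z^n)$ as in Lemma 1. The $\Lambda_k$ act on separate systems, so $I-K\le\sum_k(I-\Lambda_k)$. Therefore

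$$\mathsf E\operatorname{tr}[\rho_{Z^n}K]\to1\quad\text{as }n\to\infty. \tag{12}$$

*The overlap $\gamma$:* Let $\rho=\mathsf E\rho_Z$, and let $\Pi$ project onto the eigenvectors of $\rho^{\otimes n}$ with eigenvalue at least $2^{-n(H(F)+\eta)}$. Obtain $\tilde\rho_{z^n}$ from $\rho_{z^n}$ by setting all eigenvalues above $2^{-n(H(F|Z)-\eta)}$ to zero. Then $0\le\tilde\rho_{z^n}\le\rho_{z^n}$ and

$$\operatorname{tr}\Pi\le2^{n(H(F)+\eta)},\qquad\operatorname{tr}\tilde\rho_{z^n}^2\le2^{-n(H(F|Z)-\eta)}. \tag{13}$$

By the law of large numbers, $\mathsf E\operatorname{tr}[\rho_{Z^n}\Pi]\to1$ and $\mathsf E\operatorname{tr}\tilde\rho_{Z^n}\to1$. The triangle inequality for the norm $(\mathsf E\|\cdot\|_2^2)^{1/2}$, applied to $K^{1/2}\Pi\rho_{Z^n}^{1/2}$, gives

$$\sqrt{\mathsf E\operatorname{tr}[\rho_{Z^n}\Pi K\Pi]}\ge\sqrt{\mathsf E\operatorname{tr}[\rho_{Z^n}K]}-\sqrt{\mathsf E\operatorname{tr}[\rho_{Z^n}(I-\Pi)]}.$$

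The right side tends to 1 by (12). Hence the function $g(z^n)=\operatorname{tr}[\tilde\rho_{z^n}\Pi K\Pi]$, which takes values in $[0,1]$, satisfies $\mathsf Eg(Z^n)\to1$. The Cauchy–Schwarz inequality and (13) give

$$\frac{\operatorname{tr}[\Pi K\Pi K]}{\operatorname{tr}\Pi}\ge\frac{g(z^n)^2}{\operatorname{tr}\tilde\rho_{z^n}^2\;\operatorname{tr}\Pi}\ge g(z^n)^2\,2^{-n(c+2\eta)}. \tag{14}$$

The type of $Z^n$ converges to $P$ in probability. So for large $n$ there is a type $\tau$ with $\|\tau-P\|_1\le\eta$ such that the mean of $g$ over its type class $\mathcal C$ is at least $1/2$. Consider a letter that is uniform on $\mathcal C$. By (14) and Jensen's inequality, the quantity (2) for this letter satisfies

$$\gamma\ge\tfrac14\,2^{-n(c+2\eta)}. \tag{15}$$

*Covering:* Apply Lemma 1 to this letter and the systems $F_k^n$, whose total dimension $d$ does not depend on $N$. Let $\mathcal A\subseteq\mathcal C^N$ be the set of sequences for which the event in (3) occurs. Its density is $\alpha\ge\gamma^N/d$.

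The permutations of the $\ell$ positions that preserve each block act transitively on $\mathcal C^N$. Draw

$$r=\lceil\alpha^{-1}(1+\ell\ln|\mathcal Z|)\rceil$$

of them independently and uniformly. A given sequence is mapped into $\mathcal A$ by none of them with probability $(1-\alpha)^r<|\mathcal Z|^{-\ell}$. By the union bound, we can fix $\pi_1,\dots,\pi_r$ so that each sequence in $\mathcal C^N$ is mapped into $\mathcal A$ by some $\pi_j$. By (15),

$$\log r\le N[n(c+2\eta)+2]+\log d+\log(2+\ell\ln|\mathcal Z|). \tag{16}$$

*The variable $T$:* Using a fixed rule, change as few symbols as possible in each block of $Z^\ell$ so that the block lies in $\mathcal C$. Call the result $\tilde Z^\ell$. The fraction of changes in a block is half the $\|\cdot\|_1$ distance between its type and $\tau$. Its mean is at most $\eta$ for large $n$.

Let $\Delta_i=(Z_i,\tilde Z_i)$ if position $i$ was changed, and let $\Delta_i$ be blank otherwise. With $h$ the binary entropy function, subadditivity and concavity give

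$$H(\Delta^\ell)\le\ell\,[h(\eta)+2\eta\log|\mathcal Z|]. \tag{17}$$

Define $T=(\Delta^\ell,j)$, where $j$ is the first index with $\pi_j\tilde Z^\ell\in\mathcal A$.

Let $\tilde V_k^\ell$ and $\tilde S_k^\ell$ be computed symbol by symbol from $\tilde Z^\ell$. The pair $(S_k^\ell,T)$ determines $\pi_j\tilde S_k^\ell$, and hence a list that contains $\pi_j\tilde V_k^\ell$. The correct entry of this list, together with $T$, determines $V_k^\ell$. Thus

$$H(V_k^\ell|S_k^\ell,T)\le N\log L_k\le\ell\,(h_k+\eta+1/n). \tag{18}$$

Finally, $H(T)\le H(\Delta^\ell)+\log r$. We choose $\eta$ small, then $n$ large, and then $N$ large. The bounds (16)–(18) yield (4).

## C Proof of Converse for Theorem 3

Consider assisted codes with $n\to\infty$ and vanishing error probability. Let $G_{1i}$ be the memory of destination 1 just after it has produced $X_{1i}$. We may assume that it holds a record of $X_{1i}$. Define $G_{1,n+1}=(G_{1n},Y_{1n})$ and $G_{2i}=(B_2,Y_2^{i-1})$.

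Let $(G_i,Y_i)$ stand for $(G_{1i},Y_{1i})$, for $(G_{2i},Y_{2i})$, or for both pairs together. In each case, the initial memory is independent of the messages. Moreover, $G_{i+1}$ is obtained from $(G_i,Y_i)$ by an operation that does not depend on the messages. For disjoint groups of messages $W'$ and $W''$, data processing and the chain rule therefore give

$$I(W';G_{n+1}|W'')\le\sum_{i=1}^nI(W';Y_i|G_i,W''). \tag{19}$$

We define the auxiliary systems $F_{ki}=(W_0,G_{ki})$ for $k=1,2$, each with its own copy of $W_0$. By Fano's inequality and (19), there is a sequence $\epsilon_n\to0$ such that

$$\begin{aligned}
n(R_0-\epsilon_n)&\le\sum_iI(W_0;Y_{1i}|G_{1i})\le\sum_iI(F_{1i};Y_{1i}|X_{1i}),\\
n(R_0-\epsilon_n)&\le\sum_iI(W_0;Y_{2i}|G_{2i})\le\sum_iI(F_{2i},X_{1i};Y_{2i}),\\
n(R_0+R_1-\epsilon_n)&\le\sum_iI(W_0,W_1;Y_{1i}|G_{1i})\le\sum_iH(Y_{1i}|X_{1i}),\\
n(R_0+R_2-\epsilon_n)&\le\sum_iI(W_0,W_2;Y_{2i}|G_{2i})\le\sum_iH(Y_{2i}),\\
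n(R_1+R_2-\epsilon_n)&\le\sum_iI(W_1,W_2;Y_{1i},Y_{2i}|G_{1i},G_{2i},W_0)\\
&\le\sum_iH(Y_{1i},Y_{2i}|F_{1i},F_{2i},X_{1i}).
\end{aligned} \tag{20}$$

In each bound, the second step holds because the outputs are classical, $X_{1i}$ is part of $G_{1i}$, and conditioning does not increase entropy.

We now remove the quantum systems. For each $i$ and $x_1$, condition on $X_{1i}=x_1$ and apply Corollary 1 with $Z=(Y_{1i},Y_{2i})$ and $V_k=Y_{ki}$. This gives a classical $T_i$, drawn from $(X_{1i},Y_{1i},Y_{2i})$, with

$$\begin{aligned}H(Y_{ki}|T_i,X_{1i})&\le H(Y_{ki}|F_{ki},X_{1i}),\qquad k=1,2,\\ H(Y_{1i},Y_{2i}|T_i,X_{1i})&\ge H(Y_{1i},Y_{2i}|F_{1i},F_{2i},X_{1i}).\end{aligned}$$

Hence the five bounds (20) remain valid with $T_i$ in place of $F_{1i}$ and $F_{2i}$. Since the channel is deterministic, the outputs are functions of $(X_i,X_{1i})$. Thus $T_i$ defines a distribution $p(t_i,x_{1i},x_i)$ of the kind allowed in (7).

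Let $Q$ be an independent uniform time index, and put $T=(Q,T_Q)$, $X=X_Q$ and $X_1=X_{1Q}$. The rates $\max\{R_k-\epsilon_n,0\}$ then satisfy the bounds on $R_0$, $R_0+R_1$ and $R_0+R_2$ in (7), together with

$$R_1+R_2\le H(Y_1,Y_2|T,X_1).$$

Adding this to the two bounds on $R_0$ gives the two sum-rate bounds in (7). Since $\mathcal C_d$ is closed, the converse follows.

## D Proof of Converse for Theorem 4

Define $U'=(W_2,B_2)$. The systems $B_1B_2$ are independent of the messages, so Fano's inequality gives a sequence $\epsilon_n\to0$ with

$$\begin{aligned}n(R_1-\epsilon_n)&\le I(W_1;Y_1^n|B_1,U')\le H(Y_1^n|U'),\\ n(R_2-\epsilon_n)&\le I(W_2;Y_2^n|B_2)\le I(U';Y_2^n).\end{aligned} \tag{21}$$

Following [3, Appendix B], we attach the past of one output and the future of the other:

$$U_i=(U',Y_1^{i-1},Y_{2,i+1}^n).$$

The chain rule gives

$$H(Y_{1i}|U_i)-H(Y_{2i}|U_i)=H(Y_1^i,Y_{2,i+1}^n|U')-H(Y_1^{i-1},Y_{2,i}^n|U').$$

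The right side telescopes, so the Csiszár sum identity [16] holds with a quantum $U'$:

$$H(Y_1^n|U')-H(Y_2^n|U')=\sum_i[H(Y_{1i}|U_i)-H(Y_{2i}|U_i)]. \tag{22}$$

From (21), (22) and $H(Y_2^n)\le\sum_iH(Y_{2i})$, we obtain

$$\begin{aligned}n(R_1-\epsilon_n)&\le\sum_iH(Y_{1i}),\\ n(R_2-\epsilon_n)&\le\sum_iI(U_i;Y_{2i}),\\ n(R_1+R_2-2\epsilon_n)&\le\sum_i[H(Y_{1i}|U_i)+I(U_i;Y_{2i})].\end{aligned}$$

The channel is memoryless, so $Y_{2i}$ depends on $U_i$ only through $X_i$. Taking $U=(Q,U_Q)$ and $X=X_Q$, with $Q$ an independent uniform time index, gives a state of the form required in (8). Letting $n\to\infty$ completes the proof.

## References

[1] R. M. Gray and A. D. Wyner, "Source coding for a simple network," *Bell Syst. Tech. J.*, vol. 53, 1974.

[2] Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

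[3] Y. Liang and G. Kramer, "Rate regions for relay broadcast channels," *IEEE Trans. Inf. Theory*, vol. 53, 2007. Numbering follows arXiv:cs/0606074.

[4] C. H. Bennett, P. W. Shor, J. A. Smolin, and A. V. Thapliyal, "Entanglement-assisted classical capacity of noisy quantum channels," *Phys. Rev. Lett.*, vol. 83, 1999.

[5] F. Leditzky, M. A. Alhejji, J. Levin, and G. Smith, "Playing games with multiple access channels," *Nat. Commun.*, vol. 11, 2020.

[6] Y. Yao and S. A. Jafar, "Quantum entanglement assistance improves the capacity and activates the zero-error capacity of classical channels with causal CSIT," arXiv:2603.20416, 2026.

[7] U. Pereg, C. Deppe, and H. Boche, "Quantum broadcast channels with cooperating decoders: An information-theoretic perspective on quantum repeaters," arXiv:2011.09233, 2020.

[8] O. Fawzi and P. Fermé, "Broadcast channel coding: Algorithmic aspects and non-signaling assistance," arXiv:2310.05515, 2023.

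[9] Y. Yao and S. A. Jafar, "The capacity region of the broadcast channel with non-signaling assistance," arXiv:2607.27434, 2026.

[10] E. Mizrahi and U. Pereg, "Can quantum entanglement increase the capacity of a classical relay channel?" arXiv:2610.25334, 2026.

[11] S. Beigi and A. Gohari, "On dimension bounds for auxiliary quantum systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014; arXiv:1207.3911.

[12] C. Marriott and J. Watrous, "Quantum Arthur–Merlin games," *Comput. Complexity*, vol. 14, 2005.

[13] S. Aaronson, "Limitations of quantum advice and one-way communication," *Theory of Computing*, vol. 1, 2005.

[14] R. Ahlswede, "Coloring hypergraphs: A new approach to multi-user source coding, II," *J. Combin. Inform. System Sci.*, vol. 5, 1980.

[15] M. M. Wilde, *Quantum Information Theory*, 2nd ed. Cambridge Univ. Press, 2017.

[16] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.

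[17] H. Sun and S. A. Jafar, "Index coding capacity: How far can one go with only Shannon inequalities?" *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[18] T. Piovesan, G. Scarpa, and C. Schaffner, "Multiparty zero-error classical channel coding with entanglement," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[19] T. S. Han, "The capacity region for the deterministic broadcast channel with a common message," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[20] F. Dupuis, P. Hayden, and K. Li, "A father protocol for quantum broadcast channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[21] S. I. Gel'fand and M. S. Pinsker, "Capacity of a broadcast channel with one deterministic component," *Probl. Inf. Transm.*, vol. 16, 1980.

[22] N. D. Mermin, "Simple unified form for the major no-hidden-variables theorems," *Phys. Rev. Lett.*, vol. 65, 1990.

[23] I. Devetak and A. Winter, "Classical data compression with quantum side information," *Phys. Rev. A*, vol. 68, 042301, 2003.
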